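\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[4]

\begin{document}

\title{\textbf{The Lane--Emden conjecture for degenerate elliptic operators and its application}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Lane--Emden conjecture for a class of degenerate elliptic operators which contains Keldysh operators, the Baouendi--Grushin operators and the Franchi--Lanconelli operators with monomial coefficients. The Lane--Emden system has no positive entire solution below the critical hyperbola of the homogeneous dimension, and it has one on the hyperbola. No assumption is made at infinity. This yields a priori bounds, in every dimension, for semilinear systems in domains with characteristic boundary.
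\end{abstract}

\section{Introduction}

This paper is concerned with nonnegative solutions of the system
\begin{equation}\label{sys}
\LL u+v^p=0,\qquad \LL v+u^q=0\quad\text{in } X,\qquad p,q>0,
\end{equation}
where $X=X_1\times\dots\times X_m$ and, at $\xi=(\xi_1,\dots,\xi_m)\in X$,
\begin{equation}\label{op}
\LL=\sum_{j=1}^m\lambda_j^2\Delta_j,\qquad \lambda_j(\xi)=\prod_{i<j}|\xi_i|^{\alpha_{ij}},\qquad \alpha_{ij}\ge0 .
\end{equation}
Each factor $X_j$ is of one of two kinds. It is either $\R^{n_j}$, with its Laplacian $\Delta_j$ and Lebesgue measure, or the half line $[0,\infty)$, with $\Delta_j=\partial_r^2+\frac{n_j-1}{r}\partial_r$ and the measure $r^{n_j-1}dr$ for a real number $n_j>1$. All integrals over $X$ are taken with respect to the product measure $\mu$. Put
\[
\sigma_j=1+\sum_{i<j}\alpha_{ij}\sigma_i,\qquad \delta_t\xi=(t^{\sigma_1}\xi_1,\dots,t^{\sigma_m}\xi_m),\qquad Q=\sum_j\sigma_jn_j .
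\]
Then $\LL$ is homogeneous of degree two under $\delta_t$, and $\mu$ is homogeneous of degree $Q$.

After the substitution $r=2\sqrt y$ and a rescaling of variables, the class \eqref{op} contains, for $a>\frac12$, $x\in\R^n$ and $z\in\R^k$,
\begin{align}
&y\partial_y^2+a\partial_y+\Delta_x, && Q=2a+n,\label{kel}\\
&\Delta_x+|x|^{2\alpha}\Delta_z, && Q=n+(1+\alpha)k,\label{gru}\\
&y\partial_y^2+a\partial_y+\Delta_x+y\Delta_z, && Q=2a+n+2k.\label{mix}
\end{align}
It also contains the operators of Franchi and Lanconelli \cite{FL} with monomial coefficients, such as $\Delta_1+|\xi_1|^{2\alpha}\Delta_2+|\xi_1|^{2\beta}|\xi_2|^{2\gamma}\Delta_3$.

Write $\nabla_\lambda=(\lambda_1\nabla_1,\dots,\lambda_m\nabla_m)$, and let $H^1_{loc}$ be the local completion of the Lipschitz functions for $\int(w^2+|\nabla_\lambda w|^2)$. The equation $-\LL w=h$ means that $w\in H^1_{loc}$ is continuous and that $\int\nabla_\lambda w\cdot\nabla_\lambda\varphi=\int h\varphi$ for every compactly supported Lipschitz function $\varphi$. The function $\varphi$ need not vanish on $\partial X$. Classical solutions for \eqref{kel}--\eqref{mix} which are $C^2$ up to the boundary are solutions in this sense.

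For $\LL=\Delta$ in $\R^n$, Gidas and Spruck \cite{GS} proved that $\Delta u+u^p=0$ has no positive solution when $1<p<\frac{n+2}{n-2}$. The Lane--Emden conjecture asserts the same for the system when $\frac1{p+1}+\frac1{q+1}>1-\frac2n$. It was proved for radial solutions by Mitidieri \cite{Mi}, for $n=3$ by Serrin--Zou \cite{SZ} and Pol\'a\v cik--Quittner--Souplet \cite{PQS}, and for $n=4$ by Souplet \cite{So}. A proof in all dimensions was given in a recent preprint of OpenAI \cite{OA}. Fractional and polyharmonic versions followed in \cite{MW,Le}.

For degenerate operators, the results which cover the whole subcritical range concern a single equation and operators with a conformal structure. Huang \cite{H} treated \eqref{kel} with $a>1$ by the Kelvin transform and moving planes, and deduced a priori bounds in planar domains with characteristic boundary. Huang and Li \cite{HL} treated the powers of this operator. For \eqref{gru} see Monti--Morbidelli \cite{MM}, Monticelli \cite{Mo} and Yu \cite{Y}. For general operators \eqref{op}, Kogoj and Lanconelli \cite{KL} identified $\frac{Q+2}{Q-2}$ as the critical exponent. The Liouville theorems known to us in that generality concern supersolutions or stable solutions, as do the results for the Grushin system in \cite{DP}; see also \cite{AM}.

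Our main result gives the sharp threshold for the system, for every operator in the class.

\begin{theorem}\label{thm1}
Let $\LL$ be given by \eqref{op} and let $p,q>0$.
\begin{itemize}
\item[(1)] If $\frac1{p+1}+\frac1{q+1}>1-\frac2Q$, the only nonnegative solution of \eqref{sys} is $u\equiv v\equiv0$.
\item[(2)] If $\frac1{p+1}+\frac1{q+1}=1-\frac2Q$, then \eqref{sys} has a bounded positive solution with $u\in L^{q+1}$ and $v\in L^{p+1}$.
\end{itemize}
\end{theorem}

Taking $p=q$ and $u=v$, we see that $\LL u+u^p=0$ has no positive solution when $(Q-2)p<Q+2$. To our knowledge even this is new for \eqref{mix} and for the Franchi--Lanconelli operators with several layers. For \eqref{kel} and \eqref{gru} we also construct solutions above the hyperbola, so that the condition in (1) is necessary and sufficient (Theorem \ref{thm3}). We do not classify the solutions in (2).

The idea of comparing a virial identity for the potential form of the system with an inequality for pairs of intervals in the level sets comes from \cite{OA}. That inequality is the infinitesimal form of continuous Steiner symmetrization, see \cite{CHVY}. In our setting the Green function is not explicit, and in general it is invariant neither under all rotations nor under all translations. Two further steps are therefore needed. First, an induction on the strata of the degeneracy set shows that a solution can concentrate only near the most degenerate stratum. Along this stratum $\LL$ is translation invariant, and across it we use a partial dilation. Second, only coordinate lines are available, and the level sets may contain arbitrarily long intervals on them. These intervals are controlled by the minima of $u$ and $v$ along the line, using $pq>1$.

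We apply Theorem \ref{thm1} to systems with characteristic boundary. Let $\Omega\subset\R^N$ be a bounded smooth domain, and let $\phi\in C^\infty(\bar\Omega)$ be positive in $\Omega$, with $\phi=0$ and $\nabla\phi\neq0$ on $\partial\Omega$. For a constant $a\geq1$ consider
\begin{equation}\label{app}
\mathcal Au+f_1(x,v)=0,\quad \mathcal Av+f_2(x,u)=0\ \text{ in }\Omega,\qquad \mathcal A=\phi^{1-a}\partial_i\big(\phi^{a-1}a^{ij}\partial_j\big).
\end{equation}
We assume that $A=(a^{ij})\in C^\infty(\bar\Omega)$ is symmetric and that, for some $c_0>0$,
\begin{equation}\label{A1}
A\ge c_0\phi I\ \text{ in }\Omega,\qquad A\nabla\phi=0\ \text{ on }\partial\Omega,
\end{equation}
\begin{equation}\label{A2}
\text{on $\partial\Omega$ the range of $A$ is an integrable distribution of constant rank $n$.}
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{A1} and \eqref{A2}. Let $f_1,f_2\in C(\bar\Omega\times[0,\infty))$, and suppose that $t^{-p}f_1(x,t)$ and $t^{-q}f_2(x,t)$ converge uniformly on $\bar\Omega$ to positive functions as $t\to\infty$, where $p,q>0$ and
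\[
1>\frac1{p+1}+\frac1{q+1}>1-\frac2Q,\qquad Q=2a+n+2(N-1-n).
\]
Then there is a constant $C$ such that every nonnegative solution $u,v\in C^2(\Omega)\cap L^\infty(\Omega)$ of \eqref{app} satisfies $u+v\le C$.
\end{theorem}

\begin{remark}
No boundary condition is imposed in Theorem \ref{thm2}. Integrability in \eqref{A2} is automatic if $n\in\{0,1,N-1\}$. The normalized Fichera number used in \cite{H} equals $a-1$ for $\mathcal A$. For $N=2$, $n=1$ and $p=q$ we obtain the range $1<p<\frac{2a+3}{2a-1}$ of \cite{H}, where a variable Fichera number is also allowed.
\end{remark}

Section 2 contains lemmas on the Green function, on pairs of intervals and on blow-up limits. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. The Appendix verifies the hypotheses of the linear theory that we use.

\section{Preliminary Results}

Constants $c,C$ depend only on $\LL,p,q$ unless we say otherwise. Let $d$ be the intrinsic distance of the form $\int|\nabla_\lambda w|^2$, let $B(\xi,r)$ be its balls, and let $V(\xi,r)=\mu(B(\xi,r))$. Define
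\[
F_j(\xi,r)=r\prod_{i<j}\big(|\xi_i|+F_i(\xi,r)\big)^{\alpha_{ij}},\qquad
\mathcal B(\xi,r)=\{\eta:|\eta_j-\xi_j|<F_j(\xi,r)\text{ for all }j\}.
\]
In the Appendix we check that
\begin{equation}\label{box}
B(\xi,r)\subset\mathcal B(\xi,r)\subset B(\xi,Cr),
\end{equation}
and that the following standard results apply.
\begin{itemize}
\item[(A)] There is $\theta>0$ such that, for $\eta,\eta'\in B(\xi,r)$,
\[
|w(\eta)-w(\eta')|\le C\big(d(\eta,\eta')/r\big)^\theta\sup_{B(\xi,2r)}\big(|w|+r^2|\LL w|\big).
\]
The same holds for the operator of the form $\int A\nabla_\lambda w\cdot\nabla_\lambda w$, if $A$ is symmetric and measurable and $\frac12I\le A\le2I$.
\item[(B)] If $w\ge0$ and $|\LL w|\le C_0r^{-2}w$ in $B(\xi,2r)$, then $\sup_{B(\xi,r)}w\le C(C_0)\inf_{B(\xi,r)}w$.
\item[(C)] The kernel of $e^{t\LL}$ is bounded above and below by expressions of the form $c_1V(\xi,\sqrt t)^{-1}\exp(-c_2d(\xi,\eta)^2/t)$.
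\end{itemize}
Since $F_j(\xi,r)\ge r^{\sigma_j}$, we have $V(\xi,r)\ge cr^Q$, and $d$ is locally bounded by a power of the Euclidean distance.

If $Q>2$, the operator $G=\int_0^\infty e^{t\LL}dt$ has a positive symmetric kernel, which is continuous and $\LL$-harmonic off the diagonal. It satisfies
\begin{equation}\label{green}
G(\delta_t\xi,\delta_t\eta)=t^{2-Q}G(\xi,\eta),\qquad G\le Cd^{2-Q},\qquad G1_{B(\xi,r)}\ge cr^2\ \text{ in }B(\xi,r).
\end{equation}
For bounded $h$ with compact support, $Gh$ solves $-\LL w=h$ and tends to zero at infinity.

We call the index $i$ \emph{active} if $X_i$ is a half line or if $\alpha_{ij}>0$ for some $j$. Collect the active factors in a variable $x$, and the others in $z=(z_1,\dots,z_k)\in\R^k$. Either group may be empty. The coefficients of $\LL$ depend only on $x$, so $\LL$ is invariant under translations and reflections in each $z_j$. Let $\omega_j$ be the exponent with which $\delta_t$ acts on $z_j$, and put
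\[
Q'=Q-\sum_{j=1}^k\omega_j,\qquad \Sigma=\{x=0\},\qquad \rho=d(\cdot,\Sigma).
\]
The function $\rho$ depends only on $x$ and is homogeneous of degree one. Its sublevel sets are bounded in $x$. If there is no active index, then $\Sigma=X$ and $\rho=0$.

The first lemma is the usual iteration for difference quotients, as in \cite[Section 5.3]{CC}.

\begin{lemma}\label{lem1}
Let $\Phi_\tau$ be either the translation by $\tau$ in one variable $z_j$, or the dilation $\delta_{e^\tau}$. For a vector function $U$ and constants $c_i$ put $(S_\tau U)_i=e^{c_i\tau}U_i\circ\Phi_\tau$. Suppose that $|U|\le C_0$ in $B(\xi,2r)$ and that, for small $\tau$,
\[
|\LL(S_\tau U-U)|\le C_0\big(|S_\tau U-U|+|\tau|\big)\quad\text{in }B(\xi,r).
\]
Then $|S_\tau U-U|\le C|\tau|$ in $B(\xi,r/2)$ for small $\tau$. The constants depend on $C_0$, $c_i$, $r$ and a bound for $|\xi|$. In particular, $\LL$-harmonic functions are smooth in $z$, with interior estimates.
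\end{lemma}

\begin{proof}
Put $D_\tau=S_\tau-1$. Suppose that $|D_\tau U|\le C|\tau|^\gamma$ in some ball contained in $B(\xi,r)$, where $0\le\gamma<1$. By (A), $|D_\tau^2U|\le C|\tau|^{\gamma+\theta'}$ in any smaller concentric ball, for a fixed $\theta'>0$ which we may take irrational. Since $D_{2\tau}=2D_\tau+D_\tau^2$, we get there
\[
\Big|\frac{D_\tau U}{\tau}-\frac{D_{2\tau}U}{2\tau}\Big|\le C|\tau|^{\gamma+\theta'-1}.
\]
Summing over $\tau,2\tau,4\tau,\dots$ gives $|D_\tau U|\le C|\tau|^{\min(1,\gamma+\theta')}$ if $\gamma+\theta'\ne1$. Starting from $\gamma=0$, we reach the exponent one in finitely many steps.

The difference quotients in $z_j$ of a harmonic function are therefore locally bounded. They are harmonic, hence equicontinuous by (A). So the derivative exists and is harmonic, and the argument can be repeated.
\end{proof}

\begin{lemma}\label{lem2}
Let $Q>2$. Then $G=G(x,x',\zeta)$ with $\zeta=z-z'$. Off the diagonal, $G$ is smooth in $\zeta$, even in each $\zeta_j$, and
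\[
H_j:=-\zeta_j\,\partial_{\zeta_j}G\ge0 .
\]
\end{lemma}

\begin{proof}
Only the sign needs proof. Let $\iota$ be the reflection in the boundary of $\Pi=\{z_j<c\}$, and let $h\ge0$ be bounded with compact support in $\Pi$. The function $Gh-(Gh)\circ\iota$ is superharmonic in $\Pi$ and vanishes on $\{z_j=c\}$ and at infinity. Hence it is nonnegative. Thus $G(\xi,\eta)\ge G(\iota\xi,\eta)$ for distinct $\xi,\eta\in\Pi$ and every $c$, which is the assertion.
\end{proof}

The next lemma is the interval inequality mentioned in the Introduction.

\begin{lemma}\label{lem3}
Let $\gamma\in C^1(\R)$ be nonnegative and even, with $t\gamma'(t)\le0$. For any bounded intervals $I,J$,
\begin{multline*}
2\int_I\!\int_J\gamma(t-t')\,dt'dt\le-\int_I\!\int_J(t-t')\gamma'(t-t')\,dt'dt\\
+\frac{|I|}2\sum_{t\in\partial I}(\gamma*1_J)(t)+\frac{|J|}2\sum_{t\in\partial J}(\gamma*1_I)(t).
\end{multline*}
\end{lemma}

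\begin{proof}
Let $c,c'$ be the midpoints of $I,J$. For a $C^1$ function $w$ we have $\frac{|I|}2\sum_{\partial I}w=\int_Iw+\int_I(t-c)w'$. Hence the right side minus the left side equals
\[
-(c-c')\int_I\!\int_J\gamma'(t-t')\,dt'dt=-(c-c')\Psi'(c-c'),\qquad \Psi=\gamma*1_{I-c}*1_{J-c'} .
\]
A convolution of nonnegative even functions which are nonincreasing in $|t|$ has the same properties. So $t\Psi'(t)\le0$.
\end{proof}

We now turn to the system. Put $\vartheta=\frac1{p+1}+\frac1{q+1}$. When $pq>1$, that is $\vartheta<1$, put also
\[
\beta_1=\frac{2(p+1)}{pq-1},\qquad\beta_2=\frac{2(q+1)}{pq-1},\qquad\kappa=\frac{q+1}{p+1},\qquad M=u^{1/\beta_1}+v^{1/\beta_2}.
\]
Then \eqref{sys} is invariant under the rescaling
\begin{equation}\label{scale}
(u,v)\mapsto(R^{\beta_1}u\circ\delta_R,\ R^{\beta_2}v\circ\delta_R).
\end{equation}
Part (2) of the following lemma is Souplet's comparison inequality \cite{So}.

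\begin{lemma}\label{lem4}
Let $(u,v)\not\equiv(0,0)$ be a nonnegative solution of \eqref{sys}. Then $Q>2$, $pq>1$ and $u,v>0$. Moreover the following hold.
\begin{itemize}
\item[(1)] Let $0\le g\le u^q$ have compact support. Then $Gg\le v$. If $g=u^q$ in $B(\xi,r)$, then $(v-Gg)(\xi)\le Cr^{-\beta_2}$. If $g=0$ in $B(\xi,r)$, then $Gg(\xi)\le Cr^{-\beta_2}$. The analogous statements hold with $u$ and $v$ exchanged.
\item[(2)] If $p\ge q$, then $v\le Cu^\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing with $\varphi^2/(1+u)$ gives $\int\varphi^2v^p/(1+u)\le\int|\nabla_\lambda\varphi|^2$. Suppose that $Q\le2$. Let $\varphi$ be the mean of $\nu$ large dilates of one cutoff function, chosen so that their gradients have disjoint supports. The right side is then at most $C/\nu$. Hence $v\equiv0$, and likewise $u\equiv0$. So $Q>2$.

The maximum principle in large balls gives $Gg\le v$ for $g$ as in (1), and similarly for $u$. Hence $u,v>0$. By \eqref{green}, for $B=B(\xi,r)$,
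\[
\inf_Bu\ge cr^2(\inf_Bv)^p,\qquad\inf_Bv\ge cr^2(\inf_Bu)^q .
\]
Thus $(\inf_Bv)^{1-pq}\ge cr^{2q+2}$. Letting $r\to\infty$ shows that $pq>1$, and then
\begin{equation}\label{inf}
\inf_{B(\xi,r)}v\le Cr^{-\beta_2}.
\end{equation}
In the two cases of (1), the function $v-Gg$, respectively $Gg$, is harmonic in $B(\xi,r)$ and lies between $0$ and $v$. So (1) follows from (B) and \eqref{inf}.

For (2) let $w=v-bu^\kappa$, where $b^{p+1}=1/\kappa$. Since $\kappa\le1$, we have $\LL w\ge b^{-p}u^{\kappa-1}(v^p-b^pu^{\kappa p})$, which is nonnegative where $w>0$. Let $h$ be harmonic in $B(0,2r)$ with boundary values $v$. Then $0\le h\le v$, and testing with $(w-h)_+$ gives $w\le h$. By (B) and \eqref{inf}, $w\le Cr^{-\beta_2}$ in $B(0,r)$. Now let $r\to\infty$.
\end{proof}

Next we show that the class \eqref{op} is closed under blow-up.

\begin{lemma}\label{lem5}
Let $pq>1$, $\xi^\nu\in X$ and $R_\nu\to\infty$. Suppose that $u_\nu,v_\nu\ge0$ satisfy, for test functions supported in $B(\xi^\nu,R_\nu)$,
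\[
\int A_\nu\nabla_\lambda u_\nu\cdot\nabla_\lambda\varphi=\int(v_\nu^p+o(1))\varphi,\qquad
\int A_\nu\nabla_\lambda v_\nu\cdot\nabla_\lambda\varphi=\int(u_\nu^q+o(1))\varphi,
\]
where $A_\nu=I+o(1)$ is symmetric and the terms $o(1)$ are uniform. Suppose that the corresponding functions $M_\nu$ are uniformly bounded and that $\inf_\nu M_\nu(\xi^\nu)>0$.

Then \eqref{sys} has a bounded positive solution for some operator $\hat\LL$ of the form \eqref{op}, with $\hat Q\le Q$ and with no more active indices than $\LL$. If $\rho(\xi^\nu)\to\infty$, then $\hat\LL$ has fewer active indices than $\LL$.
\end{lemma}

\begin{proof}
Write $F_i^\nu=F_i(\xi^\nu,1)$. Along a subsequence each ratio $|\xi_i^\nu|/F_i^\nu$ has a limit in $[0,\infty]$. Let $\mathcal I$ be the set of indices for which this limit is finite. Introduce new variables by
\[
\xi_i=F_i^\nu\eta_i\quad(i\in\mathcal I),\qquad\xi_i=\xi_i^\nu+F_i^\nu\eta_i\quad(i\notin\mathcal I).
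\]
The points $\xi^\nu$ stay bounded in these variables. Since $F_i(\xi,t)\ge tF_i(\xi,1)$ for $t\ge1$, \eqref{box} shows that any compact set of $\eta$ lies in $B(\xi^\nu,R_\nu)$ for large $\nu$. The coefficient of $\nabla_{\eta_j}$ in $\nabla_\lambda$ is
\[
\frac{\lambda_j}{F_j^\nu}=\prod_{i<j}\Big(\frac{|\xi_i|}{|\xi_i^\nu|+F_i^\nu}\Big)^{\alpha_{ij}}=(c_j+o(1))\prod_{i<j,\ i\in\mathcal I}|\eta_i|^{\alpha_{ij}},\qquad c_j>0,
\]
locally uniformly. A half line with $i\notin\mathcal I$ becomes $\R$, and its normalized weight tends to one. The constants $c_j$ are removed by rescaling $\eta_1,\dots,\eta_m$ in turn.

Thus $\hat\LL$ is obtained from $\LL$ by setting $\alpha_{ij}=0$ for $i\notin\mathcal I$ and replacing the half lines with $i\notin\mathcal I$ by $\R$. In particular $\hat Q\le Q$, and the indices outside $\mathcal I$ are not active for $\hat\LL$. By (A) for $\hat\LL$ and the Caccioppoli inequality, a subsequence of $(u_\nu,v_\nu)$ converges locally uniformly and weakly in $H^1_{loc}$. The limit is a bounded nontrivial solution, and it is positive by Lemma \ref{lem4}.

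If every active index lies in $\mathcal I$, induction on $i$ shows that $F_i^\nu$ and $|\xi_i^\nu|$ are bounded for all active $i$. Then $\rho(\xi^\nu)$ is bounded. This proves the last assertion.
\end{proof}

Lemma \ref{lem5} will be used together with the doubling lemma \cite[Lemma 5.1]{PQS}, which reads as follows. Let $\Gamma\subset X$ be closed, with $d(\cdot,\emptyset)=\infty$, and let $M>0$ be continuous. If $M\,d(\cdot,\Gamma)>2\nu$ at some point, then there is $\xi$ with
\begin{equation}\label{doub}
M(\xi)\,d(\xi,\Gamma)>2\nu,\qquad M\le2M(\xi)\ \text{ in }B(\xi,\nu/M(\xi)).
\end{equation}

\section{The proof of Theorem \ref{thm1}}

We prove part (1) by induction on the number of active indices. Assume that $\vartheta>1-2/Q$, and that (1) holds for all operators with fewer active indices than $\LL$. The latter assumption is empty if $\LL$ has no active index.

Suppose that \eqref{sys} has a nontrivial solution. By Lemma \ref{lem4} it is positive and $pq>1$. Apply \eqref{doub} with $\Gamma=\emptyset$, rescale by \eqref{scale}, and use Lemma \ref{lem5}. Since $\hat Q\le Q$, the pair $(p,q)$ is still subcritical for $\hat\LL$. Replacing $\LL$ by $\hat\LL$, we may therefore assume that there is a \emph{bounded} positive solution. We have $Q>2$, and by symmetry we may assume $p\ge q$, so that $p>1$. We write
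\[
f=v^p,\qquad g=u^q,\qquad\langle h_1,h_2\rangle=\int h_1h_2,
\]
and use without comment the bounds $f\le Cu^{\kappa p}$ and $u^{\kappa p}v\le Cu^{q+1}$ given by Lemma \ref{lem4}(2).

Let $T_\tau$ be the partial dilation which acts as $\delta_{e^\tau}$ on $x$ and fixes $z$. The induction hypothesis enters only through the next lemma.

\begin{lemma}\label{lem6}
There are $C,\tau_0>0$ such that every positive solution satisfies $\rho M\le C$ and, for $|\tau|\le\tau_0$,
\begin{equation}\label{lip}
|f\circ T_\tau-f|\le C|\tau|u^{\kappa p},\qquad|g\circ T_\tau-g|\le C|\tau|u^q .
\end{equation}
\end{lemma}

\begin{proof}
If $\rho M$ were not uniformly bounded, \eqref{doub} with $\Gamma=\Sigma$, the rescaling \eqref{scale} and Lemma \ref{lem5} would give a positive solution for an operator with fewer active indices. This contradicts the induction hypothesis.

The bounds \eqref{lip} are trivial on $\Sigma$. By translation and rescaling it suffices to prove them at a point $\xi=(x,0)$ with $\rho(\xi)=1$. Such points form a compact set. In $B(\xi,\frac12)$ we have $M\le C$, and so $|\LL u|\le Cu^{\kappa p}\le Cu$, because $\kappa p-1=q-\kappa=2/\beta_1>0$. By (B), $u$ is comparable to $b=u(\xi)$ in $B(\xi,\frac14)$. Hence $U=(u/b,v/b^\kappa)$ is bounded there by a constant.

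Let $S_\tau$ be the rescaling \eqref{scale} with $R=e^\tau$. Subtracting the equations for $(u,v)$ and $S_\tau(u,v)$, we get in $B(\xi,\frac18)$
\[
|\LL(S_\tau U-U)|\le C(b^{\kappa p-1}+b^{q-\kappa})|S_\tau U-U|\le C|S_\tau U-U| .
\]
Lemma \ref{lem1} gives $|S_\tau U-U|(\xi)\le C|\tau|$. Since $z=0$, we have $\delta_{e^\tau}\xi=T_\tau\xi$. Therefore $|u(T_\tau\xi)-u(\xi)|\le C|\tau|b$ and $|v(T_\tau\xi)-v(\xi)|\le C|\tau|b^\kappa$, and \eqref{lip} follows.
\end{proof}

Fix $0<\eps<\frac14$ and $0<L\le1$. The letter $K$ denotes a sufficiently large constant which may also depend on $\eps$ and $L$. Let $D\subset\R^k$ be an open cube of side $L$ with edges parallel to the axes, and put
\[
W=\{\rho<2,\ z\in D\},\qquad W_\eps=\{\xi\in W:\operatorname{dist}(z,\partial D)>\eps L\}.
\]
If $k=0$, then $W_\eps=W=\{\rho<2\}$ and all sums over $j$ below are empty. By \eqref{box}, if $\rho(\xi)\le2$, then $z$ differs from its value at $\xi$ by less than $\eps L$ on $B(\xi,c\eps L)$.

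Fix a direction $z_j$. For $0<s<f(\xi)$ let $I(\xi,s)$ be the component containing $\xi$ of the set $\{f>s\}$ on the $z_j$-line through $\xi$. For $\xi\in W$ this line meets $W$ in a segment of length $L$. We say that the pair $(\xi,s)$ is
\begin{itemize}
\item of type 0 if $I(\xi,s)$ contains the closure of this segment,
\item of type 1 if $I(\xi,s)\subset W_\eps$ and $|I(\xi,s)|\le\eps L$,
\item of type 2 otherwise.
\end{itemize}
Let $f_i^j(\xi)$ be the measure of the set of $s$ for which $(\xi,s)$ is of type $i$. Then $f=f_0^j+f_1^j+f_2^j$ in $W$, and $f_0^j$ is the minimum of $f$ on the closed segment. Decompose $g$ in the same way. All our errors will be bounded by
\begin{equation}\label{err}
\RR=\RR(D)=\int_{W\setminus W_\eps}u^{q+1}+K\int_W(u^{\kappa p}+u^q)+\sum_{j=1}^k\int_W(f_2^jv+g_2^ju).
\end{equation}

\begin{lemma}\label{lem7}
For every positive solution,
\[
\int_{W\cap\{\rho<1\}}u^{q+1}\le C\RR(D),
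\]
where $C$ does not depend on $\eps$ or $L$.
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,(2-\rho)_+\}$, and put
\[
\tilde f=\chi1_Wf,\qquad\tilde g=\chi1_Wg,\qquad E=\langle\tilde f,G\tilde g\rangle .
\]
We have $0\le v-G\tilde g\le v$ everywhere. In $W_\eps$ we also have $v-G\tilde g\le K$. This follows from Lemma \ref{lem4}(1) where $\rho<\frac12$, and from Lemma \ref{lem6} where $\rho\ge\frac12$. The function $u-G\tilde f$ is treated in the same way. Hence
\begin{equation}\label{leak}
\int_Wu^{\kappa p}(v-G\tilde g)+\int_Wu^q(u-G\tilde f)\le C\RR,
\end{equation}
and in particular
\begin{equation}\label{same}
|\langle\tilde f,v\rangle-E|+|\langle\tilde g,u\rangle-E|\le C\RR .
\end{equation}
We use $H_j$ also for the integral operator with the kernel of Lemma \ref{lem2}.

\underline{Step 1: dilation across $\Sigma$}. We claim that
\begin{equation}\label{upper}
\sum_j\omega_j\langle\tilde f,H_j\tilde g\rangle\le(Q-2-Q'\vartheta)E+C\RR .
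\end{equation}
Write $h_\tau=h\circ T_\tau$ for small $\tau>0$. In this step the terms $O(\tau)$ and $O(\tau^2)$ may depend on the solution. By \eqref{lip},
\[
|\tilde f_\tau-\tilde f|\le C\tau u^{\kappa p}1_W,\qquad|\tilde g_\tau-\tilde g|\le C\tau u^q1_W .
\]
Expanding the bilinear form and using \eqref{leak}, we obtain
\[
\langle\tilde f_\tau,G\tilde g_\tau\rangle\ge E+\langle\tilde f_\tau-\tilde f,v\rangle+\langle\tilde g_\tau-\tilde g,u\rangle-C\tau\RR-O(\tau^2).
\]
Since $v=f^{1/p}$ is positive and continuous, Taylor's formula gives in $W$
\begin{equation}\label{taylor}
(\chi_\tau f_\tau-\chi f)v=\frac p{p+1}\big((\chi fv)_\tau-\chi fv\big)+\frac1{p+1}(\chi_\tau-\chi)fv+O(\tau^2).
\end{equation}
The first term on the right has integral $\frac p{p+1}(e^{-Q'\tau}-1)\langle\tilde f,v\rangle$. The second is supported in $\{\rho\ge\frac12\}$, where $v\le C$, so its integral is at most $C\tau\RR$ in absolute value. The same computation applies to $g$. With \eqref{same} we get
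\[
\langle\tilde f_\tau,G\tilde g_\tau\rangle\ge E-\tau Q'(2-\vartheta)E-C\tau\RR-O(\tau^2).
\]
On the other hand, a change of variables and \eqref{green} give
\[
\langle\tilde f_\tau,G\tilde g_\tau\rangle=e^{(Q-2-2Q')\tau}\iint\tilde f(x,z)\tilde g(x',z')\,G(x,x',\delta_{e^\tau}\zeta).
\]
Therefore
\[
\iint\tilde f(x,z)\tilde g(x',z')\,\frac{G(x,x',\zeta)-G(x,x',\delta_{e^\tau}\zeta)}\tau\le(Q-2-Q'\vartheta)E+C\RR+O(\tau).
\]
By Lemma \ref{lem2} the quotient is nonnegative and tends to $\sum_j\omega_jH_j$. Fatou's lemma gives \eqref{upper}.

\underline{Step 2: intervals along $\Sigma$}. We claim that, for each $j$,
\begin{equation}\label{lower}
\langle\tilde f,H_j\tilde g\rangle\ge\vartheta E-C\RR .
\end{equation}
Drop the superscript $j$, and translate so that $0<z_j<L$ in $D$. Put $f'=\chi(f_0+f_1)$ and $g'=\chi(g_0+g_1)$ in $W$, and extend them by zero. On each line $\chi$ is constant, and $f_0+f_1$ is an integral in $s$ of sums of indicator functions of intervals. For type 0 the interval is the segment $(0,L)$, and for type 1 it is $I(\xi,s)$.

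By Lemma \ref{lem2}, the restriction of $G$ to two distinct lines satisfies the hypothesis of Lemma \ref{lem3}. Apply that lemma to each interval of $f'$ and each interval of $g'$, and integrate over both levels and both lines. Coinciding lines form a null set and all terms are nonnegative, so Tonelli's theorem gives
\begin{equation}\label{pairs}
2\langle f',Gg'\rangle\le\langle\tilde f,H_j\tilde g\rangle+\mathcal T_0+\mathcal T_1 .
\end{equation}
Here $\mathcal T_i$ collects the endpoint terms of type $i$. An interval $I$ of $f'$ contributes $\chi\frac{|I|}2\sum_{\partial I}Gg'$, and an interval $J$ of $g'$ contributes $\chi\frac{|J|}2\sum_{\partial J}Gf'$. Since $G\tilde g\le v$ and $G\tilde f\le u$, we have
\begin{equation}\label{left}
\langle f',Gg'\rangle\ge E-\RR .
\end{equation}

At the endpoints of an interval of $f'$ of type 1 and level $s$, we have $Gg'\le v=s^{1/p}$. These levels lie between $f_0$ and $f$. Hence
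\begin{equation}\label{T1}
\mathcal T_1\le\frac p{p+1}\int_W\chi\big(f^{1+1/p}-f_0^{1+1/p}\big)+\frac q{q+1}\int_W\chi\big(g^{1+1/q}-g_0^{1+1/q}\big).
\end{equation}

The endpoints of type 0 lie on the faces $z_j=0$ and $z_j=L$. There $G(\chi g_1)$ and $G(\chi f_1)$ are at most $K$, by Lemma \ref{lem4}(1). The function $G(\chi g_0)$ takes the same value at both ends of a segment. Call this value $w_g$, and define $w_f$ in the same way. Since $f_0$ and $g_0$ do not depend on $z_j$ in $W$, the symmetry of $G$ gives
\[
Y:=\int_W\chi f_0w_g=\int_W\chi g_0w_f,\qquad\mathcal T_0\le2Y+C\RR .
\]
Fix a segment. Let $b=f_0^{1/p}$ be the minimum of $v$ on it, and let $b'\ge b$ be the minimum of $v$ on its middle half $[\frac L4,\frac{3L}4]$. We evaluate $w_g$ at the end $z_j=0$. The part of the source with $z_j>\frac L4$ contributes at most $K$, by Lemma \ref{lem4}(1). At any point of the middle half, the part of the source with $|\zeta_j|<\frac L4$ contributes exactly twice the remaining part of $w_g$. As $G(\chi g_0)\le v$, it follows that
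\[
2w_g\le b'+2K .
\]
On the middle half, the levels $b^p<s<b'^p$ are of type 2. So, integrating over the segment,
\[
Lb^p(b'-b)\le CLb'(b'^p-b^p)\le C\int_0^Lf_2v\,dz_j .
\]
We conclude that $2Y\le\int_W\chi f_0^{1+1/p}+C\RR$. In the same way $2Y\le\int_W\chi g_0^{1+1/q}+C\RR$. Now $\frac p{p+1}+\frac q{q+1}>1$, because $pq>1$. Therefore
\begin{equation}\label{T0}
\mathcal T_0\le\frac p{p+1}\int_W\chi f_0^{1+1/p}+\frac q{q+1}\int_W\chi g_0^{1+1/q}+C\RR .
\end{equation}
Adding \eqref{T1} and \eqref{T0} and using \eqref{same}, we get $\mathcal T_0+\mathcal T_1\le(2-\vartheta)E+C\RR$. Together with \eqref{pairs} and \eqref{left}, this proves \eqref{lower}.

Finally $\sum_j\omega_j=Q-Q'$, so \eqref{upper} and \eqref{lower} give
\[
(Q\vartheta-Q+2)E\le C\RR .
\]
The coefficient of $E$ is positive by the subcriticality assumption. The lemma now follows from \eqref{same}.
\end{proof}

Next we show that $\RR(D)$ is small on average. Put $Z_R=\{\rho<R,\ |z|_\infty<R\}$ and $\mathcal E(R)=\int_{Z_R}u^{q+1}$.

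\begin{lemma}\label{lem8}
For every $0<\eps<\frac14$ there is $C_\eps$ such that every positive solution satisfies
\[
\mathcal E(1)\le C\eps^{q/(q+1)}\mathcal E(3)+C_\eps .
\]
\end{lemma}

\begin{proof}
For each direction $j$, consider the measure $s^{1/p}ds\,d\mu$ on the pairs $(\xi,s)$ with $\xi\in Z_2$ and $0<s<f(\xi)$, and the analogous measure for $g$. These $2k$ measures have total mass at most $C\mathcal E(3)$. The ranges $(\eps L,L/\eps)$ with $L=\eps^{2i}$, $1\le i\le\lceil1/\eps\rceil$, are disjoint. So we can choose one of these values of $L$ such that the pairs with
\[
\eps L<|I(\xi,s)|<L/\eps
\]
have mass at most $C\eps\mathcal E(3)$, for all $2k$ measures. Then $K$ is bounded in terms of $\eps$.

Let $D=y+(0,L)^k$, and let $\operatorname{Av}$ denote the integral $L^{-k}\int dy$ over those $y$ for which $D$ meets $\{|z|_\infty<1\}$. For these cubes $W\subset Z_2$, and Lemma \ref{lem7} gives $\mathcal E(1)\le C\operatorname{Av}\RR(D)$. For fixed $z$, the cubes with $z\in D$ and $\operatorname{dist}(z,\partial D)\le2\eps L$ have weight at most $4k\eps$. Thus the first term of \eqref{err} contributes at most $C\eps\mathcal E(3)$. Since $\kappa p<q+1$, Young's inequality shows that the second contributes at most $\eps\mathcal E(3)+C_\eps$.

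For the third term, let $(\xi,s)$ be of type 2 and write $I=I(\xi,s)$. There are three cases.
\begin{itemize}
\item[(i)] $|I|\le\eps L$. Then $\operatorname{dist}(z,\partial D)\le2\eps L$, which happens with weight at most $4k\eps$.
\item[(ii)] $\eps L<|I|<L/\eps$. These pairs have small mass by the choice of $L$.
\item[(iii)] $|I|\ge L/\eps$. Then $\xi$ is within distance $L$ of an endpoint of $I$. Such points fill a subset of $I$ of length at most $2L$. On the other hand $|I\cap Z_3|\ge L/\eps$, because $I$ meets $Z_2$ and $L/\eps\le1$. The density $s^{1/p}$ is constant along $I$, so these pairs have mass at most $2\eps\int_{Z_3}f^{1+1/p}$.
\end{itemize}
In each case the averaged mass is at most $C\eps\mathcal E(3)$. The integral of $s^{1/p}$ over a subset of $(0,\infty)$ of measure $f_2^j$ is at least $\frac p{p+1}(f_2^j)^{1+1/p}$. Hence $\operatorname{Av}\int_W(f_2^j)^{1+1/p}\le C\eps\mathcal E(3)$, and by H\"older's inequality
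\[
\operatorname{Av}\int_Wf_2^jv\le C\eps^{p/(p+1)}\mathcal E(3).
\]
In the same way $\operatorname{Av}\int_Wg_2^ju\le C\eps^{q/(q+1)}\mathcal E(3)$. Since $p\ge q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
For a bounded positive solution, let $\mathcal S<\infty$ be the supremum of $\mathcal E(1)$ over all its translates in $z$. By Lemma \ref{lem6}, $u\le C$ where $\rho\ge1$. So $\mathcal E(3)\le3^k\mathcal S+C$ for each translate. Lemma \ref{lem8} with a small $\eps$ gives $\mathcal S\le C$, with $C$ independent of the solution. Applying this to the rescalings \eqref{scale}, we find
\[
\int_{\delta_RZ_1}u^{q+1}\le CR^{Q-\beta_1(q+1)}\qquad\text{for all }R>0 .
\]
But $\beta_1(q+1)=2/(1-\vartheta)>Q$, and the sets $\delta_RZ_1$ exhaust $X$. Hence $u\equiv0$. This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
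Now $\vartheta=1-2/Q$, so $Q>2$ and $pq>1$. Let $s=1+1/q$, so that $\frac1s-\frac2Q=\frac1{p+1}$. For $0\le g\in L^s$, Jensen's inequality and (C) give
\begin{equation}\label{heat}
e^{t\LL}g(\xi)\le CV(\xi,\sqrt t)^{-1/s}\|g\|_s .
\end{equation}
Thus $[g]:=\sup_{t,\xi}t^{Q/(2s)}e^{t\LL}g(\xi)\le C\|g\|_s$. Let $g^*=\sup_te^{t\LL}g$. By the maximal theorem for symmetric diffusion semigroups \cite{Ste}, $\|g^*\|_s\le C\|g\|_s$. Splitting $\int_0^\infty e^{t\LL}g\,dt$ at the best time, as in Hedberg's argument \cite{He}, we get
\begin{equation}\label{hed}
Gg\le C(g^*)^{s/(p+1)}[g]^{2s/Q}.
\end{equation}
So $G:L^s\to L^{p+1}$ has a finite norm $\Lambda$. By duality this is also the norm of $G:L^{1+1/p}\to L^{q+1}$.

Take $g_\nu\ge0$ with $\|g_\nu\|_s=1$ and $\|Gg_\nu\|_{p+1}\to\Lambda$. By \eqref{hed}, $[g_\nu]\ge c$. After a dilation and a translation in $z$, we may assume that $e^{\LL}g_\nu(x_\nu,0)\ge c$ for some $x_\nu$. By \eqref{box} and the definition of an active index, $V((x,0),1)\to\infty$ as $|x|\to\infty$. Hence \eqref{heat} shows that $x_\nu$ is bounded. By (C), $e^{t_0\LL}g_\nu(0)\ge c$ for a fixed $t_0$. So a subsequence of $g_\nu$ has a weak limit $g\ne0$.

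We have $Gg_\nu\to Gg$ locally in measure. Indeed $e^{t\LL}g_\nu\to e^{t\LL}g$ pointwise, small times contribute little in $L^s$, and large times contribute little in $L^\infty$. Thus $f_\nu=(Gg_\nu/\Lambda)^p$ converges weakly to $f=(Gg/\Lambda)^p$, and likewise $h_\nu=Gf_\nu/\Lambda\to Gf/\Lambda$ locally in measure. Since $\|h_\nu\|_{q+1}\le1$ and $\langle g_\nu,h_\nu\rangle\to1$, the uniform convexity of $L^s$ gives $\|g_\nu-h_\nu^q\|_s\to0$. Hence $g=(Gf/\Lambda)^q$. As $pq\neq1$, suitable multiples $u$ of $Gf$ and $v$ of $Gg$ satisfy
\[
u=Gv^p,\qquad v=Gu^q,\qquad 0<u\in L^{q+1},\qquad0<v\in L^{p+1}.
\]

It remains to show that $u,v$ are bounded. They are then solutions in our sense by (A). By \eqref{hed}, $\|Gh\|_\infty\le C\|h\|_\infty^{s/(p+1)}\|h\|_s^{2s/Q}$. Apply this to the restrictions of $u^q$ to $\{u\le t^{\beta_1/2}\}$ and to $\{t^{\beta_1/2}<u\le t^{\beta_1}\}$. We obtain $\|G(u^q1_{\{u\le t^{\beta_1}\}})\|_\infty=o(t^{\beta_2})$ as $t\to\infty$. So for large $t$ we have $v\le2G(u^q1_{\{u>t^{\beta_1}\}})$ on $\{v>t^{\beta_2}\}$. This and the symmetric statement show that
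\[
a_t=\|u1_{\{u>t^{\beta_1}\}}\|_{q+1},\qquad b_t=\|v1_{\{v>t^{\beta_2}\}}\|_{p+1}
\]
satisfy $b_t\le Ca_t^q$ and $a_t\le Cb_t^p$. Since $pq>1$ and $a_t\to0$, both vanish for large $t$.
\end{proof}

For operators with two factors, which include \eqref{kel} and \eqref{gru}, we obtain a complete answer.

\begin{theorem}\label{thm3}
Let $\LL=\Delta_1+|\xi_1|^{2\alpha}\Delta_z$ on $X_1\times\R^k$, where $\alpha\ge0$ and $k\ge1$. Then \eqref{sys} has a positive solution if and only if
\[
\frac1{p+1}+\frac1{q+1}\le1-\frac2Q,\qquad Q=n_1+(1+\alpha)k .
\]
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm1}(1), we assume $\vartheta\le1-2/Q$ and construct a solution. Let $r=|\xi_1|$. Let $\mathcal C$ be the cone of nonnegative continuous functions of $r,|z_1|,\dots,|z_k|$ which are nonincreasing in each of these variables.

We first show that $w=Gh\in\mathcal C$ if $h\in\mathcal C$ has compact support. By approximation we may take $h$ smooth. Monotonicity in $|z_j|$ follows from Lemma \ref{lem2}. The function $\Delta_zw=G\Delta_zh$ is continuous, and the equation gives
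\begin{equation}\label{flux}
J:=r^{n_1-1}w_r=-\int_0^rt^{n_1-1}(h+t^{2\alpha}\Delta_zw)\,dt .
\end{equation}
So $J=0$ at $r=0$, and for $r>0$
\[
\partial_r(r^{1-n_1-2\alpha}J_r)+r^{1-n_1}\Delta_zJ=-\partial_r(r^{-2\alpha}h)\ge0 .
\]
At large distance $R$ from the origin, $w$ is harmonic and $O(R^{2-Q})$. Rescale to $R=1$. Use elliptic estimates away from $r=0$, and \eqref{flux} with Lemma \ref{lem1} near $r=0$. This gives $J=O(R^{n_1-Q})\to0$. By the maximum principle $J\le0$, as required.

Fix a smooth $\psi\in\mathcal C$ with compact support and $\psi(0)=1$. For $0<\eta<1$ consider the map
\[
(u,v)\mapsto\Lambda\big(G(\psi(v^p+\eta)),\ G(\psi(u^q+\eta))\big)
\]
on the pairs in $\mathcal C\times\mathcal C$ with $u(0)+v(0)=1$. Here $\Lambda=\Lambda(u,v)$ is chosen to preserve this normalization, so that $c\le\Lambda\le C/\eta$. The map is continuous for the uniform norm, and it is compact by (A) and \eqref{green}. Schauder's theorem gives a fixed point $(u_\eta,v_\eta)$, with multiplier $\Lambda_\eta$ and with $u_\eta+v_\eta\le1$.

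Suppose that $\Lambda_\eta$ stays bounded along a sequence $\eta\to0$. In the limit we get positive functions with $u=G(\chi v^p)$ and $v=G(\chi u^q)$, where $\chi$ is a positive multiple of $\psi$. Now write $h_\tau=h\circ\delta_{e^\tau}$. By Lemma \ref{lem1}, $u_\tau-u$ and $v_\tau-v$ are $O(\tau)$ on compact sets. With $E=\int\chi v^{p+1}=\int\chi u^{q+1}$, homogeneity gives
\[
\langle(\chi v^p)_\tau,G(\chi u^q)_\tau\rangle=e^{-(Q+2)\tau}E .
\]
Differentiating at $\tau=0$ by means of \eqref{taylor}, we obtain
\[
(Q-2-Q\vartheta)E=\int\partial_\tau\chi_\tau\big|_{\tau=0}\Big(\frac{v^{p+1}}{p+1}+\frac{u^{q+1}}{q+1}\Big)<0 .
\]
This contradicts $\vartheta\le1-2/Q$. Hence $\Lambda_\eta\to\infty$. By (A), a subsequence of $(u_\eta,v_\eta)\circ\delta_{\Lambda_\eta^{-1/2}}$ converges to a solution of \eqref{sys} with $u(0)+v(0)=1$. It is positive by Lemma \ref{lem4}.
\end{proof}

\section{An application to a priori estimates for degenerate elliptic systems}

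We prove Theorem \ref{thm2} by the blow-up method of Gidas and Spruck \cite{GS2}. Suppose that there are solutions $(u_\nu,v_\nu)$ with $\sup M_\nu\to\infty$. Choose $P_\nu\in\Omega$ with $M_\nu(P_\nu)\ge\frac12\sup M_\nu$, and put $r_\nu=1/M_\nu(P_\nu)$. We may assume that $P_\nu\to P\in\bar\Omega$.

\underline{Case 1: $P\in\Omega$}. After a linear change of coordinates, $A(P)=I$. We take the Laplacian of $\R^N$ as the model operator $\LL$. Its homogeneous dimension is $N\le Q$.

\underline{Case 2: $P\in\partial\Omega$}. By \eqref{A1}, the range of $A$ is tangent to $\partial\Omega$. By \eqref{A2} and the Frobenius theorem, there are coordinates $(y,x,z)\in[0,\infty)\times\R^n\times\R^{N-1-n}$ centered at $P$ such that $y=\phi$ and, on $y=0$, the range of $A$ is spanned by $\partial_{x_1},\dots,\partial_{x_n}$. The $xx$ block of $A$ is then positive definite, and every other entry is $y$ times a smooth function. Hence
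\[
A\nabla w\cdot\nabla w=\tilde AD w\cdot Dw,\qquad Dw=(\sqrt y\,\partial_yw,\ \nabla_xw,\ 2\sqrt y\,\nabla_zw),
\]
where $\tilde A$ is continuous up to $y=0$. The entries of $\tilde A$ which couple $x$ with $(y,z)$ are $O(\sqrt y)$. Its $(y,z)$ block is positive definite by \eqref{A1}. A linear change of $x$, together with a linear change of $(y,z)$ which multiplies $y$ by a positive constant, therefore gives $\tilde A(P)=I$.

Set $r=2\sqrt y$. Then $D=(\partial_r,\nabla_x,r\nabla_z)$ is the gradient $\nabla_\lambda$ of the model operator
\[
\LL=\partial_r^2+\frac{2a-1}r\partial_r+\Delta_x+r^2\Delta_z ,
\]
whose homogeneous dimension is $Q$. The measure with density $\phi^{a-1}$ is a positive continuous multiple of $\mu$.

We must check that the equations hold weakly up to $r=0$. Since $a\ge1$, there are Lipschitz cutoff functions $\eta_\epsilon(r)$ which vanish near $0$, tend to $1$ on $(0,\infty)$, and satisfy $\int|\eta_\epsilon'|^2r^{2a-1}dr\to0$. The functions $u_\nu$ and $\mathcal Au_\nu$ are bounded. Testing with $\eta_\epsilon^2\varphi^2u_\nu$ shows that $\eta_\epsilon u_\nu$ is bounded in $H^1_{loc}$, so that $u_\nu\in H^1_{loc}$. Testing with $\eta_\epsilon\varphi$ then gives the weak equation for all Lipschitz $\varphi$ supported in the chart. The same holds for $v_\nu$. Both functions extend continuously to $r=0$ by the theory recalled in the Appendix.

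In both cases, apply the rescaling \eqref{scale} of the model operator with $R=r_\nu$. Let $\xi^\nu=\delta_{1/r_\nu}P_\nu$ and $R_\nu=r_\nu^{-1/2}$. The balls $B(P_\nu,r_\nu R_\nu)$ shrink to $P$. Hence in $B(\xi^\nu,R_\nu)$ the normalized coefficient matrices tend uniformly to $I$. The rescaled solutions satisfy $M_\nu\le2$ and $M_\nu(\xi^\nu)=1$. By the assumptions on $f_1,f_2$, the right hand sides are $h_1v_\nu^p+o(1)$ and $h_2u_\nu^q+o(1)$, with constants $h_1,h_2>0$. Since $pq>1$, we can remove $h_1,h_2$ by multiplying $u_\nu,v_\nu$ by constants.

Lemma \ref{lem5} now gives a positive solution of \eqref{sys} for an operator with $\hat Q\le Q$. This contradicts Theorem \ref{thm1}(1), and Theorem \ref{thm2} is proved. \qed

\section{Appendix}

We justify \eqref{box} and (A)--(C). For Euclidean factors the geometry goes back to \cite{FL}. We include the short arguments because of the weighted half lines.

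The coefficients $\lambda_j$ and the density of $\mu$ are continuous, and they are positive on an open set of full measure. So $\int|\nabla_\lambda w|^2$, defined on compactly supported Lipschitz functions, is closable. Its closure is a regular strongly local Dirichlet form on $L^2(X,\mu)$. Its intrinsic distance $d(\xi,\eta)$ is the supremum of $w(\xi)-w(\eta)$ over continuous $w\in H^1_{loc}$ with $|\nabla_\lambda w|\le1$.

\begin{lemma}\label{lem9}
The inclusions \eqref{box} hold. For $\mathcal B=\mathcal B(\xi,r)$ and Lipschitz $w$,
\[
\mu(\mathcal B(\xi,2r))\le C\mu(\mathcal B),\qquad\inf_{b\in\R}\int_{\mathcal B}|w-b|^2\le Cr^2\int_{\mathcal B}|\nabla_\lambda w|^2 .
\]
\end{lemma}

\begin{proof}
Write $F_j=F_j(\xi,r)$. In $\mathcal B$ we have $\lambda_j\le F_j/r$. The inequality $|\eta_i|\ge\frac12(|\xi_i|+F_i)$ holds on a fixed proportion of the $i$-th factor of $\mathcal B$. Hence $\lambda_j\ge cF_j/r$ on a fixed proportion of $\mathcal B$.

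The function $\min\{1,\max_j|\eta_j-\xi_j|/F_j\}$ of $\eta$ has $|\nabla_\lambda\cdot|\le1/r$. This gives the first inclusion in \eqref{box}. For the second, we join two points of $\mathcal B$ by induction on $m$. Move the first $m-1$ variables to a point where $\lambda_m\ge cF_m/r$, move the last variable along a segment, and then move the first $m-1$ variables to their final values. Each move has $d$-length at most $Cr$.

By induction $F_j(\xi,2r)\le2^{\sigma_j}F_j$, and each factor measure is doubling. This gives the doubling property.

The Poincar\'e inequality is classical on balls of a single factor, since the weight $r^{n_j-1}$ is log-concave. For $m\ge2$ write $\mathcal B=\mathcal B'\times B_m$, and let $\bar w(\eta_m)$ be the mean of $w(\cdot,\eta_m)$ over $\mathcal B'$ with the weight $\lambda_m^2$. This weight is at most $C$ times its average. So the inequality for $m-1$ factors gives
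\[
\int_{\mathcal B}|w-\bar w|^2\le Cr^2\int_{\mathcal B}|\nabla_\lambda w|^2 .
\]
The average of $\lambda_m^2$ is at least $cF_m^2/r^2$. By the inequality on $B_m$ and Jensen's inequality,
\[
\inf_b\int_{\mathcal B}|\bar w-b|^2\le CF_m^2\int_{\mathcal B}|\nabla_m\bar w|^2\le Cr^2\int_{\mathcal B}\lambda_m^2|\nabla_mw|^2 .
\]
The two estimates together prove the lemma.
\end{proof}

By Lemma \ref{lem9}, $d$ is complete and induces the usual topology, $\mu$ is doubling, and the weak Poincar\'e inequality holds on all balls. These properties persist when the form is replaced by a comparable one. For regular strongly local Dirichlet forms they imply the Sobolev inequality on balls, the elliptic and parabolic Harnack inequalities, the H\"older continuity of weak solutions and two-sided Gaussian bounds; see Biroli--Mosco \cite{BM} and Sturm \cite{St2,St3}. This is (C), and it is (A) and (B) for the homogeneous equation. A bounded right hand side or potential is covered by the same Moser iteration.

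\end{document}
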